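\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmletter}{Theorem}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\PZ}{PZ}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Poc}{\mathcal{P}}
\newcommand{\Til}{\mathcal{T}}
\newcommand{\Sub}{\mathcal{S}}

\title{The word problem for orbifold braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

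\begin{document}

\begin{abstract}
We solve the word problem in the braid groups of oriented $2$-orbifolds with non-empty boundary, for any number of strands and any number of cone points of any orders. As Flechsig showed, the Fadell--Neuwirth sequence of these groups fails to be exact, so the classical combing algorithm is not available. We replace it by a normal form for paths in a poset of arc systems. Uniqueness of the normal form comes down to a Helly property of certain convex sets in the universal cover of a disk with cone points, which we prove by computing a rotation number in two ways. In particular, membership in the kernel discovered by Flechsig is decidable.
\end{abstract}

\maketitle

\section{Introduction}

The strands of an orbifold braid move on a surface with cone points. They may not meet each other, but they may pass through the cone points, so a strand that winds $m$ times around a cone point of order $m$ can be pulled off. Allcock \cite{Allcock} found the Artin groups of types $D_n$, $\tilde B_n$ and $\tilde D_n$ as finite index subgroups of such groups, and Flechsig \cite{Flechsig2} did the same for certain complex braid groups. Their structure was investigated by Crisp--Paris \cite{CrispParis}, by Roushon \cite{Roushon} and by Flechsig \cite{Flechsig}, who gave finite presentations in the planar case. This article answers the first question that a presentation raises: can one decide whether a given braid is trivial?

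Let $\Orb$ be a compact connected oriented surface with non-empty boundary, endowed with finitely many punctures and finitely many cone points. We write $\Z_n(\Orb)$ for its orbifold braid group on $n$ strands and $\PZ_n(\Orb)$ for the pure subgroup. In genus zero, these orbifolds are the $\Sigma_\Gamma(L)$ of \cite{Flechsig}, where $\Gamma$ is the free product of the cone groups and $L$ is the number of punctures.

If there are no cone points, braids can be combed: forgetting a strand has a free kernel, and the word problem is solved one strand at a time, see for instance \cite{GM}. Cone points destroy this argument. By \cite[Theorem C]{Flechsig}, there is an exact sequence
\begin{equation}\label{eq:sequence}
1\to K\to\pi_1^{orb}(\Sigma_\Gamma(n-1+L))\to\PZ_n(\Sigma_\Gamma(L))\to\PZ_{n-1}(\Sigma_\Gamma(L))\to1
\end{equation}
in which $K$ is non-trivial as soon as $n\geq2$ and $\Gamma\neq1$. The group $K$ is described there by an infinite set of normal generators, which gives no test for membership.

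The other classical algorithm lets a braid act on curves. It is not available either, since $\Z_n(\Orb)$ is not a group of mapping classes but a quotient of one by powers of Dehn twists \cite[Theorem A]{Flechsig}. The small cancellation methods for quotients of this kind \cite{DHS,BHMS} require large exponents, whereas here the exponents are the orders of the cone points, and may all be $2$.

Solutions are known where Garside theory applies. This is the case for a disk with one cone point, by Bessis--Corran \cite{BessisCorran}, and for Allcock's orbifolds, by McCammond--Sulway \cite{McCammondSulway}. We are not aware of a solution for an arbitrary number of strands on any orbifold with three cone points.

\subsection*{Main results}

\begin{thmletter}\label{thm:A}
For every $n$ and every orbifold $\Orb$ as above, the word problem in $\Z_n(\Orb)$ is solvable. The algorithm is uniform in $n$ and $\Orb$.
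\end{thmletter}

\begin{corletter}\label{cor:B}
Membership in the kernel $K$ of \eqref{eq:sequence} is decidable.
\end{corletter}

The algorithm rests on a normal form. Cut $\Orb$ along arcs into a central disk and elementary pieces attached to it. A braid moves these arcs. The resulting arc systems, taken up to the powers of Dehn twists mentioned above, form a poset $X$, in which going up means moving strands from the central disk into the attached pieces. A \emph{zigzag} is a sequence $x_0\leq x_1\geq x_2\leq\cdots$ in $X$. It is \emph{normal} if, roughly speaking, no part of any step could have been made two steps earlier (Definition \ref{def:move}).

\begin{thmletter}\label{thm:C}
The group $\Z_n(\Orb)$ acts on $X$, and there is a minimal element $\bar o\in X$ whose stabilizer is the Artin braid group $\B_n$. Every element of $X$ is joined to $\bar o$ by a normal zigzag, which is unique up to repeating its last entry. Normality is a decidable condition on triples of consecutive entries.
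\end{thmletter}

To understand $X$ near a cone point of order $m$, we exchange the roles of the points: the strands become cone points of order $m$, and the cone point becomes a base point. This leads to the following statement. Let $E$ be a hyperbolic disk with cone points of order $m$, bounded by two geodesics $I$ and $J$ with common ideal endpoints. A simple geodesic between these endpoints cuts off a region containing $I$. A \emph{tile} is a lift of such a region to the universal cover of $E$.

\begin{thmletter}\label{thm:D}
Let $2\leq m\leq\infty$. If each two of three tiles contain a common lift of $I$, then all three contain a common lift of $I$.
\end{thmletter}

Several ingredients have predecessors. The local conditions that we verify for $X$ are those of Haettel's link condition \cite{Haettel1,Haettel2}. Hoda--Huang \cite{HodaHuang}, building on work of Hoda--Munro, constructed normal forms of the same kind under these conditions; we give a direct proof by rewriting. Lemma \ref{lem:pockets} is a version of the lattice of cut curves of Crisp--McCammond, see \cite{Haettel1}. The case $m=\infty$ of Theorem \ref{thm:D} corresponds to Haettel's flag property for Artin groups of type $B_n$ \cite{Haettel1}. The case $m=2$ is a counterpart of the six-cycle condition in type $D_n$, which is studied in \cite{Huang} and appears as a hypothesis in \cite{HodaHuang}; we do not need this translation. The angle functions in our proof are gradings of curves, as used by Khovanov--Seidel \cite{KhovanovSeidel}, and Lemma \ref{lem:tau} follows the idea of Kent--Leininger--Schleimer \cite{KLS}.

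We do not treat closed orbifolds. Nor do we settle the question raised in \cite{Flechsig} whether all pure orbifold braid groups are virtually poly-free.

\subsection*{Overview}

Section \ref{sec:prelim} describes $\Z_n(\Orb)$ in terms of mapping classes and introduces pockets, the regions from which all our posets are built. Section \ref{sec:zigzag} establishes normal forms in an abstract poset. Theorem \ref{thm:D} is proved in Section \ref{sec:tiles}. In Section \ref{sec:poset} we construct $X$ and show that Section \ref{sec:zigzag} applies to it. Section \ref{sec:algorithm} shows that normality is decidable and deduces the remaining results.

\section{Orbifold braid groups and pockets}\label{sec:prelim}

\subsection{Orbifold braids as mapping classes}

Replacing a boundary component by a puncture does not change the braid groups. So we assume that $\Orb$ is given by a surface $S$ of genus $g$ with one boundary component, a set $Y=\{y_1,\dots,y_r\}$ of interior points, and orders $m_a\in\{2,3,\dots,\infty\}$. The point $y_a$ is a puncture if $m_a=\infty$ and a cone point otherwise.

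Fix a set $P$ of $n$ further interior points. Let $\Map(S,Y\cup P)$ be the group of mapping classes that fix $\partial S$ and $Y$ pointwise and preserve $P$. By the Birman exact sequence \cite[Theorem 9.1]{FarbMargalit}, the kernel $B$ of the map that forgets $P$ is the braid group of $S\setminus Y$.

\begin{definition}[Cone twists]
Let $m_a<\infty$. A \emph{cone twist} at $y_a$ is the $m_a$-th power of the Dehn twist about the boundary of a disk that meets $Y\cup P$ in exactly $y_a$ and one point of $P$. Let $\N\leq B$ be the subgroup generated by all cone twists.
\end{definition}

Any such disk can be shrunk to a standard one by an isotopy fixing $Y$. Hence all cone twists at $y_a$ are conjugate in $B$. We have
\[
\Z_n(\Orb)=B/\N .
\]
For $g=0$ this is \cite[Theorem A]{Flechsig}. In general, the configuration orbifold $\Conf_n(\Orb)$ arises from the manifold $\Conf_n(S\setminus Y)$ by adding, for each cone point, the locus where some point equals $y_a$. This locus has codimension two and generic isotropy of order $m_a$. By van Kampen's theorem, adding it kills the $m_a$-th power of a meridian, which is a cone twist.

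\subsection{Pockets}

All arcs below are simple, have two distinct endpoints in a fixed finite subset of the boundary, and avoid the marked points. Isotopies fix the boundary and the marked points. We use the following standard fact, see \cite[Section 1.2]{FarbMargalit}.

\begin{observation}\label{obs:geodesic}
Remove the endpoints from the boundary and choose a complete hyperbolic metric with geodesic boundary in which the marked points are cusps. Then every arc is isotopic to a unique geodesic, and these geodesics are pairwise in minimal position. In particular, if two regions cut out by arcs can be isotoped to be nested or disjoint, then their geodesic representatives are nested or disjoint.
\end{observation}

The same holds if the marked points are cone points of angle $2\pi/m$ with $m\geq2$. Indeed, a lifted geodesic cannot meet a cone point, since the rotation about that point would make it cross its image or would exchange its two ends. Moreover, an innermost bigon between two lifted arcs has trivial stabilizer, so it contains no cone point.

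\begin{definition}[Pockets]
Let $E$ be a disk with finitely many marked points, and let $I\subset\partial E$ be an arc. A \emph{pocket at $I$} is the closed region between $I$ and an arc with the same endpoints, called its \emph{frontier}. A pocket without marked points is called \emph{empty}; its geodesic representative is $I$ itself.

For disjoint arcs $I_1,\dots,I_k\subset\partial E$, let $\Poc(E;I_1,\dots,I_k)$ be the set of isotopy classes of tuples $(U_1,\dots,U_k)$ of pairwise disjoint pockets $U_j$ at $I_j$. It is ordered by inclusion, and the tuple $0$ of empty pockets is its least element.
\end{definition}

\begin{definition}[Flag posets]
A poset is \emph{upward flag} if any two elements with an upper bound have a least upper bound, and any three elements that pairwise have upper bounds have a common upper bound. \emph{Downward flag} posets are defined dually. Both properties pass to products.
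\end{definition}

\begin{lemma}\label{lem:pockets}
The poset $\Poc(E;I_1,\dots,I_k)$ is upward flag. Given two elements $u$ and $v$, one can decide whether there is an element $w$ with $0<w\leq v$ such that $u$ and $w$ have an upper bound.
\end{lemma}

\begin{proof}
Take finitely many tuples and represent all their pockets geodesically. If the tuples have an upper bound, then pockets at different arcs are disjoint. Conversely, assume this. Let $W_j$ be the union of the given pockets at $I_j$, together with those components of its complement that miss $\partial E$. Then $W_j$ is a pocket. A pocket at another arc that misses the given pockets at $I_j$ also misses $W_j$. Applying this twice shows that the $W_j$ are pairwise disjoint. A pocket at $I_j$ that contains the given ones contains $W_j$, so $(W_1,\dots,W_k)$ is the least upper bound. The criterion for its existence involves only two tuples at a time, which proves the first claim.

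For the second claim, let $u=(U_j)$ and $v=(V_j)$. We may assume that the only non-empty pocket of $w$ is a neighborhood of some $I_j$ and of a path from $I_j$ to one marked point. By the criterion, such a $w$ exists if and only if, for some $j$, the component of $V_j\setminus\bigcup_{l\neq j}U_l$ that contains $I_j$ contains a marked point. This can be read off after putting $u$ and $v$ in minimal position by removing bigons.
\end{proof}

\section{Normal forms in posets}\label{sec:zigzag}

In this section, $X$ is a poset with a strictly increasing function $\rk\colon X\to\{0,\dots,n\}$, and $o\in X$ is a minimal element. We assume:
\begin{enumerate}
\item[(X1)] For each $x\in X$, the poset $X_{\geq x}$ is upward flag and $X_{\leq x}$ is downward flag.
\item[(X2)] The order complex of $X$ is connected and simply connected.
\end{enumerate}
By (X1), two elements that have both an upper and a lower bound have a least upper bound $\vee$ and a greatest lower bound $\wedge$ in $X$.

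\begin{definition}[Zigzags and moves]\label{def:move}
A \emph{zigzag} is a sequence
\[
o=x_0\leq x_1\geq x_2\leq\cdots x_k .
\]
Let $1\leq i<k$. A \emph{move at $i$} is the following operation.
\begin{itemize}
\item If $i$ is even, choose $w$ with $x_i<w\leq x_{i+1}$ such that $x_{i-1}$ and $w$ have an upper bound. Replace $(x_{i-1},x_i)$ by $(x_{i-1}\vee w,w)$.
\item If $i$ is odd, choose $w$ with $x_i>w\geq x_{i+1}$ such that $x_{i-1}$ and $w$ have a lower bound. Replace $(x_{i-1},x_i)$ by $(x_{i-1}\wedge w,w)$.
\end{itemize}
A zigzag is \emph{normal} if it admits no move.
\end{definition}

The result of a move is a zigzag with the same ends. For $i=1$ this holds because $o$ is minimal, so that $o\wedge w=o$. Repeating the last entry of a normal zigzag gives a normal zigzag.

\begin{theorem}\label{thm:zigzag}
Every element of $X$ is the last entry of a normal zigzag, and this zigzag is unique up to repeating its last entry.
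\end{theorem}

\begin{proof}
\emph{Step 1. Every sequence of moves terminates.}
Let $d_j=|\rk x_j-\rk x_{j-1}|$. A move at $i$ decreases $d_{i+1}$ and does not change $d_j$ for $j>i+1$. So it decreases $(d_k,\dots,d_1)$ lexicographically.

\emph{Step 2. The results of two moves on one zigzag can be made equal by further moves.}
For convenience we allow $w=x_i$, which changes nothing. Let the moves be at $i\leq j$, with chosen elements $w$ and $w'$. We assume that $i$ is even; the odd case is dual.

If $j\geq i+2$, the moves commute. For $j=i+2$, note that the move at $j$ only increases $x_{i+1}$, so the move at $i$ remains possible.

If $j=i$, the elements $x_{i-1},w,w'$ of $X_{\geq x_i}$ pairwise have upper bounds. By (X1) they have a common one. So both results admit a move at $i$ with the element $w\vee w'$, and both lead to the entries $(x_{i-1}\vee w\vee w',\,w\vee w')$.

If $j=i+1$, write $(a,b,c)=(x_{i-1},x_i,x_{i+1})$. The two moves change these entries into
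\[
(a\vee w,\;w,\;c)\qquad\text{and}\qquad(a,\;b\wedge w',\;w').
\]
The elements $w$ and $w'$ lie between $b\wedge w'$ and $c$, so $e=w\wedge w'$ exists. The elements $a$ and $e$ lie between $b\wedge w'$ and $a\vee w$, so $a\vee e$ exists. In the second result, the move at $i$ with $e$ gives $(a\vee e,e,w')$. In the first, the move at $i+1$ with $w'$ gives $(a\vee w,e,w')$, and then the move at $i-1$ with $a\vee e$ gives $(a\vee e,e,w')$. The last move does not change $x_{i-2}$, because $x_{i-2}\leq a\vee e$. In the dual case with $i=1$ it is not needed, since there the first entry is $o$ throughout.

\emph{Step 3. The normal form depends only on the last entry.}
By Steps 1 and 2 and Newman's lemma \cite{Newman}, moves take each zigzag to a unique normal one. Write $z\sim z'$ if the zigzags $z$ and $z'$ are connected by moves, repetitions of the last entry, and the inverses of these operations. Equivalent zigzags have the same normal form up to repeating the last entry. It remains to show that zigzags with the same last entry are equivalent.

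If two zigzags differ only in one inner entry, and the two values of this entry are comparable, then they differ by a move. Hence, for $x\leq x'\leq x''$ and with the first $x$ in an even position,
\begin{align*}
(\dots,x,x',x',x'')&\sim(\dots,x,x'',x',x'')\sim(\dots,x,x'',x'',x'')\sim(\dots,x,x''),\\
(\dots,x,x',x)&\sim(\dots,x,x,x)\sim(\dots,x).
\end{align*}
The dual statements hold as well.

If $z$ ends in $x$ and $x'$ is comparable to $x$, let $z\cdot x'$ be obtained by appending $x'$, after repeating $x$ if the parity requires it. Moves on $z$ are also moves on $z\cdot x'$. Together with the case $x'=x$ of the first line above, this shows that the class of $z\cdot x'$ depends only on the class of $z$. The two lines then say that we have defined an action of the edge path groupoid of the order complex on classes of zigzags. Every zigzag is obtained from $(o)$ by acting with an edge path. By (X2), there is exactly one class of zigzags for each last entry.
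\end{proof}

\section{Tiles}\label{sec:tiles}

Let $E$ be a disk with a non-empty finite set $P$ of marked points, and let $\partial E$ be the union of two arcs $I$ and $J$ with common endpoints. In this section, pockets are pockets at $I$. Fix $m\in\{2,3,\dots,\infty\}$. Choose a metric as in Observation \ref{obs:geodesic} in which the marked points are cone points of order $m$, or cusps if $m=\infty$. The universal orbifold cover $\tilde E$ is a convex subset of the hyperbolic plane. Its deck group $\Gamma_E$ is a free product of cyclic groups of order $m$, one for each marked point.

\begin{definition}[Tiles]
A \emph{tile} is a component of the preimage in $\tilde E$ of a geodesic pocket. The lifts of $I$ are called \emph{edges}. Let $\Til(E)$ be the set of tiles, ordered by inclusion.
\end{definition}

Tiles are closed convex sets. The edges are the minimal tiles, and every tile contains one. So two tiles have a lower bound if and only if they share an edge. For geodesic pockets $U$ and $U'$, we call the component of $U\cap U'$ that contains $I$ the \emph{main component}. It is a pocket with piecewise geodesic frontier.

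\begin{lemma}\label{lem:meet}
Let $R$ and $R'$ be tiles over $U$ and $U'$ that share an edge. Then $R\cap R'$ lies over the main component $M$ of $U\cap U'$, and $R$ and $R'$ have a greatest lower bound.
\end{lemma}

\begin{proof}
The set $R\cap R'$ is a union of components of the preimage of $U\cap U'$. It is convex and contains an edge, so it is a single component, and it lies over $M$. Lifting an isotopy from $M$ to its geodesic representative $M^*$ turns $R\cap R'$ into a tile $R^*$ with the same edges. By Observation \ref{obs:geodesic}, the pocket $M^*$ lies in $U$ and in $U'$, so $R^*\subset R\cap R'$. Any tile in $R\cap R'$ lies over a geodesic pocket contained in $M$, hence in $M^*$. It shares an edge with $R^*$ and is therefore contained in $R^*$.
\end{proof}

\subsection{A rotation number}

Let $U_1,U_2,U_3$ be geodesic pockets, none of which contains another. Their frontiers $c_1,c_2,c_3$ are distinct geodesics in the interior of $E$. Let $M_{ij}$ be the main component of $U_i\cap U_j$.

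Give $E$ the smooth structure induced by its conformal structure, filling in the cusps if $m=\infty$. Identify $E$, without the two ideal boundary points, with the strip $[0,1]\times\mathbb R$ by an orientation preserving diffeomorphism such that $I=\{0\}\times\mathbb R$ and each $c_i$ is vertical outside a compact set. Orient $c_i$ upwards, so that $U_i$ lies on its left. Let $\theta_i\colon c_i\to\mathbb R$ be the continuous function that measures the angle of the tangent vector and equals $\pi/2$ near the lower end.

\begin{lemma}\label{lem:angle}
If $i\neq j$ and $v\in c_i\cap c_j$ lies in $M_{ij}$, then $|\theta_i(v)-\theta_j(v)|<\pi$.
\end{lemma}

\begin{proof}
Choose a smooth embedded arc $\gamma$ that starts horizontally on $I$, runs through the interior of $M_{ij}$, and ends at $v$ transversally to $c_i$ and $c_j$. Let $\varphi$ be the final value of its continuous tangent angle, starting from $0$.

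Consider the part of $U_i$ between $\gamma$ and a horizontal segment far below. It is a disk with three right angles and a fourth corner at $v$, whose exterior angle $\varepsilon$ lies in $(0,\pi)$. Hopf's Umlaufsatz gives
\[
\tfrac{3\pi}{2}+\bigl(\theta_i(v)-\tfrac\pi2\bigr)+\varepsilon-\varphi=2\pi ,
\]
so $\varphi<\theta_i(v)<\varphi+\pi$. The same holds for $\theta_j(v)$, with the same $\varphi$.
\end{proof}

The \emph{total turning} of a closed piecewise smooth curve in the strip is the change of its tangent angle along the smooth pieces plus the sum of its exterior angles, taken in $(-\pi,\pi)$.

\begin{lemma}\label{lem:turning}
Let $\sigma$ be a closed curve made of positively traversed segments of $c_1,c_2,c_3$. Assume that each corner at which $\sigma$ passes from $c_i$ to $c_j$ lies in $M_{ij}$. Then the total turning of $\sigma$ is zero.
\end{lemma}

\begin{proof}
Along a segment of $c_i$, the turning is the change of $\theta_i$. At a corner $v$, the exterior angle is congruent to $\theta_j(v)-\theta_i(v)$ modulo $2\pi$, and hence equal to it by Lemma \ref{lem:angle}. So the sum telescopes.
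\end{proof}

\subsection{The Helly property}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $R_1,R_2,R_3$ be tiles over $U_1,U_2,U_3$ that pairwise share edges. If $U_i\subset U_j$ for some $i\neq j$, then $R_i\subset R_j$ and the claim is clear. So we are in the situation of the previous subsection. By Lemma \ref{lem:meet}, the set $R_i\cap R_j$ lies over $M_{ij}$.

\emph{Step 1. The intersection $R_1\cap R_2\cap R_3$ is not empty.}
Assume that it is empty. The connected set $R_1\cap R_2$ then lies in a single component of $\tilde E\setminus R_3$. This component is cut off by a lift $\tilde c_3\subset R_3$ of $c_3$. Let $H_3$ be the closed side of $\tilde c_3$ in $\tilde E$ that contains $R_3$. It is convex, and $R_1\cap R_2\cap H_3=\emptyset$. Repeating this argument twice, we obtain lifts $\tilde c_i\subset R_i$ with closed sides $H_i\supset R_i$ such that $H_1\cap H_2\cap H_3=\emptyset$.

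The sets $H_i$ intersect pairwise, so no two of them are nested or disjoint. No two of them cover $\tilde E$, since the third is connected and would meet their intersection. Hence the geodesics $\tilde c_i$ cross pairwise. They have no common point, so they bound a triangle $\Delta$. This triangle does not lie in any $H_i$, since otherwise its corner opposite to $\tilde c_i$ would lie in all three sets.

So $\Delta$ lies to the right of each $\tilde c_i$, and its clockwise boundary projects to a curve $\sigma$ made of positively traversed segments. The corner $\tilde c_i\cap\tilde c_j$ lies in $R_i\cap R_j$ and projects into $M_{ij}$. By Lemma \ref{lem:turning}, the total turning of $\sigma$ is zero.

On the other hand, the projection from $\Delta$ to the strip is an orientation preserving local diffeomorphism, except at finitely many interior cone points, where it has the form $z\mapsto z^m$. Pull back the Euclidean metric and apply the Gauss--Bonnet formula. It shows that the total turning of $\sigma$ is $-2\pi$, with a further contribution of $-2\pi(m-1)$ from each cone point in $\Delta$. This is a contradiction.

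\emph{Step 2. The intersection contains an edge.}
By Step 1, the intersection contains a component of the preimage of some component $C$ of $U_1\cap U_2\cap U_3$, and $C$ lies in each $M_{ij}$. It suffices to show that $C$ contains $I$.

Assume that it does not. Near the two ends of the strip, $U_1\cap U_2\cap U_3$ is a single band adjacent to $I$, so $C$ is compact. At a point of $C$, the angles $\theta_i$ of the curves through this point differ by less than $\pi$, by Lemma \ref{lem:angle}. So their left sides have an open sector in common, and $C$ is a subsurface with corners. Its outer boundary is a simple closed curve with $C$ on its left, so its total turning is $2\pi$. But this curve satisfies the assumptions of Lemma \ref{lem:turning}, a contradiction.
\end{proof}

Together with Lemma \ref{lem:meet}, this shows that $\Til(E)$ is downward flag.

\subsection{Pockets that contain a base point}

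Fix an interior point $y\in E\setminus P$ and a lift $\tilde y\in\tilde E$. Let $\Sub(E)$ be the poset of pockets that contain $y$ in their interior, up to isotopies that fix $P$ and $y$. The group $F=\pi_1(E\setminus P,y)$ acts on $\Sub(E)$ by pushing $y$. Let
\[
K_E=\ker(F\to\Gamma_E).
\]
The quotient $\Sub(E)/K_E$ is ordered by declaring two orbits to be comparable if they have comparable representatives.

For $U\in\Sub(E)$, forget $y$ and isotope $U$ to its geodesic representative. The lifted isotopy carries the component of the preimage of $U$ that contains $\tilde y$ to a tile with the same edges. We denote this tile by $\tau(U)$.

\begin{lemma}\label{lem:tau}
The map $\tau$ induces an isomorphism of posets $\Sub(E)/K_E\to\Til(E)$.
\end{lemma}

\begin{proof}
The map $\tau$ preserves the order and turns pushes of $y$ into deck transformations. By the Birman exact sequence, $F$ acts transitively on the elements of $\Sub(E)$ that become a given pocket when $y$ is forgotten. The group $\Gamma_E$ acts transitively on the tiles over this pocket. The stabilizer of $\tau(U)$ is the image of $\pi_1(U\setminus P,y)$, and pushes along loops in $U$ preserve $U$. Hence $\tau$ induces a bijection.

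Let $R\subset\tau(U)$ be a tile. Choose $U'\leq U$ in $\Sub(E)$ such that $\tau(U')$ lies over the same pocket as $R$. These two tiles differ by an element of the stabilizer of $\tau(U)$. So a push along a loop in $U$ changes $U'$ into an element $U''\leq U$ with $\tau(U'')=R$. Hence the inverse also preserves the order.
\end{proof}

If $P$ is empty, we let $\Til(E)$ be a point, as $\Sub(E)$ is in this case.

\section{The poset of arc systems}\label{sec:poset}

We return to the surface $S$ and the sets $Y$ and $P$. Fix a union $\ell$ of disjoint arcs that cuts $S$ into the following pieces:
\begin{itemize}
\item a disk that contains $P$ and no point of $Y$, called the \emph{hub},
\item $2g$ bands without points of $Y$, each attached to the hub along two arcs,
\item for each $a$, a disk $E_a$ that meets $Y$ in $y_a$ and is attached to the hub along one arc. We write $I_a=E_a\cap\partial S$.
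\end{itemize}
The bands and the disks $E_a$ are called \emph{leaves}.

\begin{definition}[Arc systems]
An \emph{arc system} is a union of disjoint arcs that avoids $P$ and is isotopic to $\ell$ relative to $\partial S\cup Y$. It cuts $S$ into a hub and leaves, among which the points of $P$ may be distributed in any way. Let $\hat X$ be the set of arc systems up to isotopy relative to $\partial S\cup Y\cup P$, and let $o\in\hat X$ be the class of $\ell$.

We write $x\leq x'$ if each leaf of $x$ is contained in the corresponding leaf of $x'$, for geodesic representatives. Let $\rk x$ be the number of points of $P$ in the leaves of $x$.
\end{definition}

The function $\rk$ is strictly increasing, and $B$ acts on $\hat X$ preserving the order and $\rk$. We define
\[
X=\hat X/\N ,
\]
write $\bar x$ for the orbit of $x$, and set $\bar x\leq\bar x'$ if $x\leq\kappa x'$ for some $\kappa\in\N$. Then $X$ is a poset with an action of $\Z_n(\Orb)=B/\N$. Every zigzag in $X$ that starts at $\bar o$ lifts to a zigzag in $\hat X$ that starts at $o$.

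\begin{example}
For $n=1$, the order complex of $X$ is the Bass--Serre tree of the splitting of $\pi_1^{orb}(\Orb)$ along $\ell$. Normal zigzags are paths without backtracking.
\end{example}

\begin{observation}\label{obs:stabilizer}
The stabilizer of $o$ in $B$ is the braid group $\B_n$ of the hub, because the leaves have trivial mapping class groups. If we forget $Y$, then $\N$ becomes trivial, whereas $\B_n$ embeds into $\Map(S,P)$ by \textup{\cite[Theorem 3.18]{FarbMargalit}}. So the stabilizer of $\bar o$ in $\Z_n(\Orb)$ is $\B_n$ as well.
\end{observation}

\subsection{The local structure}

Let $x\in\hat X$. Write $\Poc_{hub}$ for the poset of tuples of pockets in the hub of $x$ at the arcs of $x$. For a band $b$ of $x$, write $\Poc_b$ for the poset of pairs of pockets in $b$ at its two arcs. For a disk leaf $E_a$ of $x$, apply Section \ref{sec:tiles} with $I=I_a$, $y=y_a$ and $m=m_a$, the marked points being the points of $P$ in $E_a$. Enlarging or shrinking the leaves of $x$ gives
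\[
\hat X_{\geq x}\cong\Poc_{hub}\qquad\text{and}\qquad
\hat X_{\leq x}\cong\prod_b\Poc_b^{op}\times\prod_a\Sub(E_a).
\]
The next proposition says that, near $x$, the group $\N$ identifies nothing more than the cone twists supported in the leaves of $x$ do.

\begin{proposition}\label{prop:local}
The quotient map induces isomorphisms
\[
\Poc_{hub}\cong X_{\geq\bar x}\qquad\text{and}\qquad
\prod_b\Poc_b^{op}\times\prod_a\Til(E_a)\cong X_{\leq\bar x}.
\]
In particular, $X$ satisfies \textup{(X1)}.
\end{proposition}

\begin{proof}
The maps $\hat X_{\geq x}\to X_{\geq\bar x}$ and $\hat X_{\leq x}\to X_{\leq\bar x}$ are surjective and preserve the order. Pushing $y_a$ along a simple loop around one point of $P$ is the Dehn twist, or its inverse, about a curve that encloses these two points. The group $K_{E_a}$ is normally generated by $m_a$-th powers of such loops, so it acts by elements of $\N$. By Lemma \ref{lem:tau}, we obtain surjective order preserving maps as in the statement. It remains to show that they reflect the order, which also makes them injective. We use two invariants of $\N$-orbits, both of which are monotone.

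The first is the isotopy class of an arc system after forgetting $Y$. It is an invariant because every cone twist becomes trivial.

For the second, fix $a$ and forget all points of $Y$ except $y_a$. Regard the points of $P$ as cone points of order $m_a$ on $S$, and fix a lift $\tilde y_a$ in the universal cover of this orbifold. Given an arc system, take the component of the preimage of its $a$-th disk leaf that contains $\tilde y_a$, and record the set of lifts of $I_a$ in it. A cone twist at another point of $Y$ has become trivial. A cone twist at $y_a$ pushes $y_a$ along a loop that is trivial in the orbifold fundamental group. In both cases, the cone twist has a lift that fixes $\tilde y_a$ and the whole preimage of $\partial S$. So the recorded set is an invariant.

Let $x',x''\geq x$ with $\bar x'\leq\bar x''$. The hub of $x$ contains no point of $Y$, so the first invariant and Observation \ref{obs:geodesic} show that $x'\leq x''$.

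Now let $x',x''\leq x$ with $\bar x'\leq\bar x''$, and let $E_a',E_a''$ be their disk leaves. In the same way, the first invariant shows that each band of $x'$ lies in the corresponding band of $x''$, and that the pocket under $\tau(E_a')$ lies in the pocket under $\tau(E_a'')$. The group $\Gamma_{E_a}$ is a free factor of the orbifold fundamental group used for the second invariant. So the component over $E_a$ that contains $\tilde y_a$ is a copy of $\tilde E_a$, and the recorded sets of $x'$ and $x''$ are the sets of edges of $\tau(E_a')$ and $\tau(E_a'')$. Hence these tiles share an edge, and $\tau(E_a')\subset\tau(E_a'')$.

Finally, (X1) follows from Lemma \ref{lem:pockets}, Lemma \ref{lem:meet} and Theorem \ref{thm:D}.
\end{proof}

\subsection{Simple connectivity}

\begin{proposition}\label{prop:simply}
The poset $X$ satisfies \textup{(X2)}.
\end{proposition}

\begin{proof}
We first treat $\hat X$. Let $\mathcal C$ be the universal cover of the space of configurations of $n$ interior points of $S\setminus Y$. A point of $\mathcal C$ is represented by a homeomorphism $f$ that is isotopic to the identity relative to $\partial S\cup Y$; it lies over the configuration $f(P)$. Let $\mathcal W\subset\mathcal C$ be the set where $f(P)$ meets $\ell$. This is a union of hypersurfaces with normal crossings.

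Sending $f$ to $f^{-1}(\ell)$ maps the set of components of $\mathcal C\setminus\mathcal W$ onto $\hat X$. This map is injective. Indeed, if $f$ and $f'$ give the same element, we may assume that $f'f^{-1}$ preserves $\ell$. By the Alexander trick on each piece, $f'f^{-1}$ is then isotopic to the identity through homeomorphisms that preserve $\ell$ and $Y$.

Crossing one hypersurface moves one point between the hub and a leaf. Conversely, every relation $x\leq x'$ is a chain of such crossings. So every edge loop in the order complex is homotopic to one that is traced by a loop in $\mathcal C$ transverse to $\mathcal W$. Contract this loop in $\mathcal C$ by a homotopy in general position. The edge loop changes by inserting or deleting backtracks, and by passing across squares that surround a point where two hypersurfaces cross. Such a square has a greatest element, namely the one in which both points have entered the leaves, so it is null-homotopic. Hence $\hat X$ is connected and simply connected.

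Each cone twist $t$ is conjugate to one supported in a leaf of some arc system, so it fixes an element of $\hat X$. Let $\delta$ be an edge path from $o$ to such an element. Then $\delta$ followed by the reverse of $t\delta$ joins $o$ to $to$ and projects to a null-homotopic loop in $X$. Any edge loop at $\bar o$ lifts to a path from $o$ to $\kappa o$ with $\kappa\in\N$. As $\hat X$ is simply connected, this path is homotopic to a concatenation of $\N$-translates of the paths just described and their reverses. So the loop is null-homotopic.
\end{proof}

\section{Deciding whether an orbifold braid is trivial}\label{sec:algorithm}

By Propositions \ref{prop:local} and \ref{prop:simply}, Theorem \ref{thm:zigzag} applies to $X$. This does not yet give an algorithm. The poset is locally infinite, so a search for a move might never end. We have to decide whether a move exists.

Arc systems and pockets are given as polygonal arcs. By removing bigons, one can decide whether two of them are isotopic, nested or disjoint. The action of a given mapping class on them is computable.

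\subsection{Moves at a cone point}

We use the notation of Section \ref{sec:tiles}.

\begin{proposition}\label{prop:decide}
Given $U,V\in\Sub(E)$, one can decide whether there is a tile $R\neq\tilde E$ that contains $\tau(V)$ and shares an edge with $\tau(U)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The case $m=\infty$.}
Here $K_E$ is trivial. By Lemma \ref{lem:tau}, the question is whether there is $W\in\Sub(E)$ with $V\leq W<E$ such that $U$ and $W$ have a lower bound in $\Sub(E)$.

Use geodesic representatives for a metric with cusps at $P$ and $y$. Then $U$ and $W$ have a lower bound if and only if $y$ can be joined to $I$ inside $U\cap W$. Let $U^c$ be the closure of $E\setminus U$, and define $V^c$ and $W^c$ likewise. These are pockets at $J$ that miss $y$. Let $E'$ be the double cover of $E$ branched at $y$, marked at the preimages of $P$ and $y$. The arc $J$ has two lifts $J_0$ and $J_1$, and $U^c$ lifts to pockets $U^c_0$ and $U^c_1$ at these arcs. The same holds for $V^c$ and $W^c$.

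The connected set $U^c\cup W^c$ separates $y$ from $I$ if and only if it contains a loop with odd winding number around $y$. This happens if and only if its preimage in $E'$ is connected, that is, if and only if $W^c_0$ meets $U^c_1$. Moreover, the pockets inside $V^c$ correspond to the pockets inside $V^c_0$. So our question is the one decided by Lemma \ref{lem:pockets} for $\Poc(E';J_0,J_1)$, where $u$ has the single pocket $U^c_1$ and $v$ has the single pocket $V^c_0$.

\emph{Step 2. The case $m<\infty$.}
If the question of Step 1 has a positive answer for $\kappa U$ and $V$, for some $\kappa\in K_E$, then applying $\tau$ gives a tile $R$ as required. We compute finitely many elements of the orbit $K_EU$ such that, if $R$ exists, the question of Step 1 has a positive answer for one of them.

Choose a maximal chain of geodesic pockets that includes the pocket under $\tau(U)$. Their frontiers cut $E$ into pieces with one cone point each. The lifts of the frontiers cut $\tilde E$ into ideal polygons with one cone point each, and these polygons are glued to each other in the pattern of a tree. Fix an edge $\lambda$ of $\tau(V)$. Every geodesic from $\lambda$ to $\tau(U)$ crosses the same sequence of polygons before it reaches $\tau(U)$. This sequence is a path in the tree and can be computed from words in $\Gamma_E$ that describe $\lambda$ and an edge of $\tau(U)$. Let $d$ be its length.

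Assume that $R$ exists. Take a geodesic segment from $\lambda$ to a common edge of $R$ and $\tau(U)$. By convexity, it stays in $R$, and it stays in $\tau(U)$ once it has entered it. Perturb it slightly so that it misses the cone points and still has these properties. Its initial part crosses each of the $d$ polygons in a simple arc, which has the cone point of the polygon either on its left or on its right. So there are at most $2^d$ possibilities for the initial part, up to homotopy in the complement of the cone points, with the endpoints sliding along the sides. We can list all of them.

Let $\hat E$ be the universal cover of $E\setminus P$. It covers the complement of the cone points in $\tilde E$, with deck group $K_E$. By Lemma \ref{lem:tau} for $m=\infty$, the elements of $\Sub(E)$ correspond to the components in $\hat E$ of preimages of pockets. Lift our path to $\hat E$, starting on an edge of the component that corresponds to $V$. The lift ends on an edge of a component that corresponds to an element $U'\in K_EU$. This component is determined by the initial part of the path, so $U'$ belongs to a computable list of at most $2^d$ elements. The whole lift lies in one component over $R$. That component corresponds to some $W$ with $V\leq W<E$, and it shares an edge with the component of $U'$. So the question of Step 1 has a positive answer for $U'$ and $V$.
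\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The stabilizer of $\bar o$ was found in Observation \ref{obs:stabilizer}. Existence and uniqueness of normal zigzags follow from Theorem \ref{thm:zigzag} and Propositions \ref{prop:local} and \ref{prop:simply}.

Let a zigzag in $X$ be given by a lift $(x_i)$ to $\hat X$. If $i$ is even, the existence of a move at $i$ is a question about the elements $\bar x_{i-1}$ and $\bar x_{i+1}$ of $X_{\geq\bar x_i}\cong\Poc_{hub}$. It is decided by Lemma \ref{lem:pockets}. If $i$ is odd, it is a question about the same elements of $X_{\leq\bar x_i}$, which is a product by Proposition \ref{prop:local}. A move exists if and only if one exists in some factor, since in the other factors we may leave $\bar x_i$ unchanged. For the factors $\Poc_b^{op}$ this is decided by Lemma \ref{lem:pockets}, and for the factors $\Til(E_a)$ by Proposition \ref{prop:decide}.
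\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\beta\in B$ be given as a word in a finite generating set. We have to decide whether $\beta\in\N$. First use the Alexander method \cite[Section 2.3]{FarbMargalit} to decide whether $\beta$ becomes trivial when $Y$ is forgotten. If it does not, then $\beta\notin\N$.

Otherwise, enumerate all pairs that consist of a product $\kappa$ of cone twists and their inverses, and a zigzag $z$ in $\hat X$ from $o$ to $\kappa\beta o$. For each pair, decide whether the image of $z$ in $X$ is normal. There is a normal zigzag from $\bar o$ to $\beta\bar o$, and it lifts to $\hat X$. So the search ends with a pair $(\kappa,z)$ for which the image is normal.

If all entries of $z$ have rank $0$, then $z$ is constant, so $\kappa\beta$ lies in the stabilizer $\B_n$ of $o$. It becomes trivial when $Y$ is forgotten, so $\kappa\beta=1$ by Observation \ref{obs:stabilizer}. Hence $\beta\in\N$.

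If some entry has positive rank, then the image of $z$ is a normal zigzag that is not constant. By uniqueness, it does not end at $\bar o$. Hence $\beta\bar o\neq\bar o$ and $\beta\notin\N$.

Every step is effective in $n$, $g$ and the orders $m_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The homomorphism in \eqref{eq:sequence} whose kernel is $K$ sends the standard generators to explicit braids \cite[Section 5.2]{Flechsig}. Apply Theorem \ref{thm:A} to the image of a given word.
\end{proof}

The subgroup $\N$ is normal in all of $\Map(S,Y\cup P)$, and membership in $B$ is decided by forgetting $P$. So the Dehn twist quotient $\Map(S,Y\cup P)/\N$ has solvable word problem as well, for all exponents $m_a\geq2$.

\subsection*{Open questions}

The algorithm above makes no attempt at efficiency, and we do not know whether $\Z_n(\Orb)$ is automatic. The boundary is used to anchor the arcs, so closed orbifolds require a further idea. Finally, Li--Roushon \cite{LiRoushon} proved that the Artin group of type $\tilde B_n$ is virtually poly-free, but our normal form does not decide this property for general orbifold braid groups.

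\end{document}
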